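\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{MainThm*}{Main Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\GLt}{\widetilde{\operatorname{GL}}}
\newcommand{\GLtn}{\widetilde{\operatorname{GL}}{}^{(n)}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Mtn}{\widetilde{M}^{(n)}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\otimest}{\mathbin{\widetilde{\otimes}}}
\newcommand{\rtp}{\widetilde{\otimes}{}'_v\,}
\newcommand{\Ov}{\mathcal{O}_v}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Metaplectic tensor products as products of forms]{Metaplectic tensor products as products of automorphic forms}
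\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mt$ be the preimage of a Levi subgroup $\GL_{r_1}\times\cdots\times\GL_{r_k}$ in an $n$-fold Kazhdan--Patterson cover of $\GL_r$. We give a short proof of Takeda's theorem that Mezo's local metaplectic tensor products of automorphic subrepresentations $\pi_1,\dots,\pi_k$ form an automorphic representation of $\Mt(\A)$, which inherits cuspidality and square-integrability from the $\pi_i$. We obtain it by multiplying forms in the $\pi_i$ with one more factor, a bounded, locally constant function of the block determinants. Neither unitarity nor any condition on $n$ is needed.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F$ be a number field containing all $n$-th roots of unity, $\A$ its adele ring, and
\[
M=\GL_{r_1}\times\cdots\times\GL_{r_k}
\]
a block diagonal Levi subgroup of $\GL_r$. A product of automorphic forms on the blocks is an automorphic form on $M(\A)$, and this is how a tensor product of automorphic representations is realized. On the $n$-fold covers $\GLt_r$ of Kazhdan and Patterson \cite{KP} the recipe breaks down, since the blocks no longer commute in the preimage $\Mt$ of $M$.

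Over a local field, a substitute for the tensor product was found by Kable \cite{Kable} for $n=2$ and by Mezo \cite{Mezo} in general. It depends on a character of the center $Z$ of $\GLt_r$, subject to a compatibility condition recalled in Section \ref{S:local}. We call a character of $Z(\A)$ \emph{compatible} if it is trivial on the rational points and all its local components are compatible. Our purpose is to give a simple proof of the following global theorem of Takeda.

\begin{MainThm*}
For $i=1,\dots,k$, let $\pi_i$ be a genuine irreducible automorphic subrepresentation of $\GLt_{r_i}(\A)$. Compatible characters $\omega$ of $Z(\A)$ exist, and for each of them the restricted product
\[
\pi_\omega=\rtp(\pi_{1,v}\otimest\cdots\otimest\pi_{k,v})_{\omega_v}
\]
of Mezo's local representations is an irreducible automorphic representation of $\Mt(\A)$. It is cuspidal when every $\pi_i$ is cuspidal, and square-integrable modulo center when every $\pi_i$ is so.
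\end{MainThm*}

The proof is contained in Theorem \ref{T:main}, Proposition \ref{P:omega} and Theorem \ref{T:cusp}. As a supplement, Theorem \ref{T:sub} shows that $\pi_\omega$ is always an automorphic \emph{sub}representation.

Takeda first proved the theorem in \cite{T1}, for unitary $\pi_i$ and under a discreteness condition, Hypothesis ($\ast$), which makes a certain sum over rational points finite and nonzero. In \cite{T2} he removed the technical assumptions and simplified the construction; we follow the account of that paper in \cite[\S4.4]{Cai}. Both proofs carry out Mezo's procedure adelically. One restricts the forms to a subgroup on which they can be multiplied, extracts an irreducible piece, and extends it by $\omega$ while preserving automorphy. One then induces to $\Mt(\A)$ and turns the induced vectors back into automorphic forms.

We replace these steps by one formula. The cocycle of $\Mt$ is the product of the cocycles of the blocks and a cocycle $\beta$ that involves only the block determinants. So $\beta$ defines a cover of the torus $\GL_1^k$, and we treat this cover as one more factor. If $\theta$ is a genuine automorphic function on it and $f_i\in\pi_i$, then
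\begin{equation}\label{E:intro}
\theta(\det g_1,\dots,\det g_k)\,f_1(g_1)\cdots f_k(g_k)
\end{equation}
is a genuine automorphic form on all of $\Mt(\A)$. One can write down a nonzero $\theta$ that is bounded and invariant under $n$-th powers, and the theorem can then be read off from \eqref{E:intro}. The invariance of $\theta$ identifies the local components, and its boundedness gives square-integrability. Cuspidality is preserved because unipotent matrices have determinant one.

Changing a multiplier by means of a theta function is a classical device from the theory of forms of half-integral weight, and automorphic forms on covering tori are studied in \cite{KP, W1}. Our one local ingredient, Proposition \ref{P:local}, is a form of Mezo's uniqueness theorem. We include a direct proof, based on the commutator property behind the ``special pairs'' of Kaplan, Lapid and Zou \cite{KLZ}. A local counterpart of the span of the forms \eqref{E:intro}, defined by induction, is the extended metaplectic tensor product of Gao, Wang and Zou \cite{GWZ}. No result of \cite{T1} or \cite{T2} is used.

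\medskip
\begin{center}{\bf Notations}\end{center}

We fix an embedding of the group $\mu_n\subseteq F^\times$ of $n$-th roots of unity in $\C^\times$. A function or representation is genuine if $\mu_n$ acts through this embedding. The letter $R$ stands for $\A$ or a completion $F_v$, and $S_0$ is the set of places that are archimedean or divide $n$.

The $n$-th Hilbert symbol $(-,-)$ satisfies $(a,b)=(b,a)^{-1}$ and is a perfect pairing on the finite group $F_v^\times/F_v^{\times n}$. It is trivial on $\Ov^\times\times\Ov^\times$ for $v\notin S_0$. The adelic symbol is the product of the local ones and is trivial on $F^\times\times F^\times$.

We write $m=(g_1,\dots,g_k)$ for elements of $M$, and put
\[
D=\GL_1^k,\qquad \Det m=(\det g_1,\dots,\det g_k)\in D.
\]
The subgroup of $n$-th powers in $D(R)$ is $D(R)^n$. The determinant of an element of a cover means that of its image. The subgroups $\GLtn_r(R)\subseteq\GLt_r(R)$ and $\Mtn(R)\subseteq\Mt(R)$ are defined by the conditions $\det\in R^{\times n}$ and $\Det\in D(R)^n$. For $R=F_v$ they are open, normal and of finite index.

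Representations are smooth at the finite places and are $(\mathfrak g,K)$-modules at the archimedean places, and automorphic forms are $K$-finite. (One passes to the smooth forms used in \cite{T1} by Casselman--Wallach completion, and back by taking $K$-finite vectors; cf.\ \cite{Cogdell}.) An automorphic representation is a subquotient of the space of automorphic forms. We use two foundational facts. The representation generated by an automorphic form is admissible \cite[I.2.17]{MW}. An irreducible admissible genuine representation is a restricted tensor product $\rtp\pi_v$ of irreducible genuine local ones \cite{Flath}; the tilde records that the local copies of $\mu_n$ are identified.

\section{\bf The covers of $\GL_r$, $M$ and $D$}

\subsection{\bf The cover $\GLt_r$}

Fix an integer $c$. The group $\GLt_r(F_v)$ is the set $\GL_r(F_v)\times\mu_n$ with the law $(g,\xi)(g',\xi')=(gg',\sigma_r(g,g')\xi\xi')$, where $\sigma_r$ is the cocycle of Banks, Levy and Sepanski multiplied by $(\det g,\det g')^c$. We need two formulas from \cite[\S3, Theorems 7 and 11]{BLS}. For diagonal matrices $s,t$,
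\begin{equation}\label{E:torus}
\sigma_r(s,t)=(\det s,\det t)^c\prod_{i<j}(s_i,t_j),
\end{equation}
and for $m,m'\in M(F_v)$,
\begin{equation}\label{E:block}
\sigma_r(m,m')=\beta(\Det m,\Det m')\prod_{i=1}^k\sigma_{r_i}(g_i,g_i'),
\end{equation}
where
\[
\beta(a,b)=\prod_{i<j}(a_i,b_j)\prod_{i\neq j}(a_i,b_j)^c\qquad(a,b\in D(R)).
\]

The rest of this subsection is recalled from \cite[\S\S0.1--0.2]{KP}. For $v\notin S_0$ there is a splitting $\kappa_v$ over $\GL_r(\Ov)$ with $\kappa_v(t)=(t,1)$ for diagonal $t$. The group $\GLt_r(\A)$ is the restricted product of the local covers with respect to these splittings, modulo the elements $(\xi_v)\in\bigoplus_v\mu_n$ with $\prod_v\xi_v=1$. It contains $\GL_r(F)$ as a subgroup through $\gamma\mapsto((\gamma,1))_v$. The center $Z(R)$ of $\GLt_r(R)$ consists of the lifts of the scalars $aI_r$ with $a^{r-1+2cr}\in R^{\times n}$, that is, with
\begin{equation}\label{E:center}
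a\equiv\det(aI_r)^{1+2c}\pmod{R^{\times n}}.
\end{equation}
In particular $Z^{(n)}(R):=Z(R)\cap\Mtn(R)$ is the preimage of $R^{\times n}I_r$. We put $Z(F)=Z(\A)\cap\GL_r(F)$.

\subsection{\bf The covers $\Dt$ and $\Mt$}

Being bimultiplicative, $\beta$ is a cocycle. Let $\Dt(R)=D(R)\times\mu_n$ be the cover it defines. The group $\Dt(\A)$ arises from the local groups just as $\GLt_r(\A)$ does, with $a\mapsto(a,1)$ as the splitting over both $D(\Ov)$ and $D(F)$. The same map makes $D(R)^n$ a central subgroup of $\Dt(R)$. Put
\[
G(R)=\Big\{(x_0,x_1,\dots,x_k)\in\Dt(R)\times\prod_{i=1}^k\GLt_{r_i}(R):\ x_0\text{ lies over }(\det x_1,\dots,\det x_k)\Big\}.
\]
This is a cover of $M(R)$ by $\mu_n^{k+1}$. The next lemma says that $\Mt$ is a Baer sum of $k+1$ covers.

\begin{Lem}\label{L:q}
There are surjective homomorphisms $q:G(R)\to\Mt(R)$ of covers of $M(R)$, given on $\mu_n^{k+1}$ by multiplication. The adelic $q$ is the product of the local ones, and
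\[
q(\Det\gamma,\gamma_1,\dots,\gamma_k)=\gamma\qquad\text{for }\gamma=(\gamma_1,\dots,\gamma_k)\in M(F).
\]
\end{Lem}

\begin{proof}
Locally, set
\[
q\big((\Det m,\xi_0),(g_1,\xi_1),\dots,(g_k,\xi_k)\big)=(m,\xi_0\xi_1\cdots\xi_k).
\]
This is a homomorphism by \eqref{E:block}. For $v\notin S_0$, both $\kappa_v$ and $m\mapsto q((\Det m,1),\kappa_v(g_1),\dots,\kappa_v(g_k))$ are splittings over $M(\Ov)$, so their ratio is a homomorphism $M(\Ov)\to\mu_n$. It is trivial on diagonal matrices. It is also trivial on elementary matrices, which are $n$-th powers because $n\in\Ov^\times$. These matrices generate $M(\Ov)$, so the two splittings agree. Hence the product of the local maps is defined on the restricted products, and it descends to $G(\A)\to\Mt(\A)$. The last assertion holds because a rational element has $\mu_n$-coordinate $1$ at every place.
\end{proof}

If $x_i\in\GLtn_{r_i}(R)$ for all $i\geq1$, we may take $x_0$ in the central subgroup $D(R)^n$. Thus $q$ gives a surjective homomorphism
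\begin{equation}\label{E:qn}
\GLtn_{r_1}(R)\times\cdots\times\GLtn_{r_k}(R)\longrightarrow\Mtn(R),
\end{equation}
which carries conjugation by $(y_1,\dots,y_k)\in\prod_i\GLt_{r_i}(R)$ to conjugation by $q(y_0,y_1,\dots,y_k)$.

\section{\bf On Mezo's local tensor product}\label{S:local}

In this section all groups are over a fixed $F_v$. If $v$ is archimedean, intertwining maps commute with the Lie algebra, and group elements acting on a module are taken in the maximal compact subgroup. This suffices below, since the classes of $F_v^\times/F_v^{\times n}$ are then represented by $\pm1$.

Let $\pi_i$ be an irreducible admissible genuine representation of $\GLt_{r_i}$. Through \eqref{E:qn}, the restriction of $\pi_1\otimes\cdots\otimes\pi_k$ defines a representation $\rho$ of $\Mtn$. By Clifford's theorem, $\rho$ is a finite direct sum of irreducible representations, all conjugate under $\Mt$. The group $Z^{(n)}$ acts on $\rho$ by a character, obtained from the central characters of the $\pi_i$. A character $\omega$ of $Z$ is \emph{compatible} if it extends this one.

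Mezo \cite[\S4]{Mezo} extends a constituent of $\rho$ by $\omega$ to $Z\Mtn$, extends it further to a suitable subgroup, and induces to $\Mt$. The same recipe is used at archimedean places. All we need to know about the result $(\pi_1\otimest\cdots\otimest\pi_k)_\omega$ is that it is an irreducible representation of $\Mt$ such that
\begin{equation}\label{E:Mezo}
\text{$Z$ acts by $\omega$, and the restriction to $\Mtn$ shares a constituent with $\rho$.}
\end{equation}

\begin{Prop}\label{P:local}
Any two irreducible representations $\pi,\pi'$ of $\Mt$ satisfying \eqref{E:Mezo} are isomorphic.
\end{Prop}

\begin{proof}
Let $t\in\Mt$ lie over $\diag(a_1I_{r_1},\dots,a_kI_{r_k})$ and let $x\in\Mt$ lie over $m$. The commutator $[x,t]=xtx^{-1}t^{-1}$ lies in $\mu_n$, so it is multiplicative in each variable. With $b=(\det m)^{1+2c}$ we have
\begin{equation}\label{E:comm}
[x,t]=(\det m,\det t)^{1+2c}\prod_i(\det g_i,a_i)^{-1}=\prod_i(b^{r_i}/\det g_i,\ a_i).
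\end{equation}
Indeed, this follows from \eqref{E:torus} for diagonal $m$, and both sides are trivial on elementary matrices.

The characters $[-,t]$ are trivial on $Z\Mtn$. Conversely, suppose they all kill $x$. Then $\det g_i\equiv b^{r_i}$ modulo $n$-th powers for every $i$. Hence $\det m\equiv b^r$, so $b$ satisfies \eqref{E:center}, and $m=bI_r\cdot b^{-1}m$ shows that $x\in Z\Mtn$. The group of characters $[-,t]$ therefore separates the points of the finite abelian group $Q=\Mt/Z\Mtn$, and so it contains every character of $Q$.

The restrictions of $\pi$ and $\pi'$ to $\Mtn$ are semisimple, and each contains all the constituents of $\rho$, since these are conjugate. So $\Hom_{\Mtn}(\pi,\pi')\neq0$. The group $Q$ acts on this space by $A\mapsto\pi'(x)A\pi(x)^{-1}$. Choose an eigenvector $A\neq0$ and write its eigencharacter as $[-,t]^{-1}$. As $\pi$ is genuine,
\[
\pi'(x)A\pi(t)=[x,t]^{-1}A\pi(xt)=A\pi(t)\pi(x).
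\]
Thus $A\pi(t)$ is an isomorphism from $\pi$ to $\pi'$.
\end{proof}

\section{\bf The global tensor product}

From now on $\pi_1,\dots,\pi_k$ are as in the Main Theorem, and $\rho_v$ is the representation of $\Mtn(F_v)$ attached to $\pi_{1,v},\dots,\pi_{k,v}$.

\subsection{\bf The construction}

For a finite set of places $S\supseteq S_0$, consider the open subgroup
\[
U_S=D(\A)^n\prod_{v\notin S}D(\Ov)
\]
of $D(\A)$. The cocycle $\beta$ is trivial on $U_S\times U_S$. So $U_S$, like $D(F)$, is a subgroup of $\Dt(\A)$ through $a\mapsto(a,1)$. Let $\Theta$ be the space of bounded genuine functions on $\Dt(\A)$ that are left invariant under $D(F)$ and right invariant under some $U_S$.

\begin{Lem}\label{L:theta}
The space $\Theta$ is nonzero and stable under right translation by $\Dt(\A)$.
\end{Lem}

\begin{proof}
A given element of $\Dt(\A)$ commutes with $U_S$ as soon as its components outside $S$ are units. This proves stability. Next, put
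\[
\theta(\xi\gamma u)=\xi\qquad(\xi\in\mu_n,\ \gamma\in D(F),\ u\in U_{S_0}),
\]
and $\theta=0$ elsewhere. If $\xi\gamma u=\xi'\gamma'u'$, then $\xi\cdot\gamma'^{-1}\gamma=\xi'\cdot u'u^{-1}$, and comparing $\mu_n$-coordinates gives $\xi=\xi'$. So $\theta$ is well defined, and it is a nonzero element of $\Theta$.
\end{proof}

For $\theta\in\Theta$ and $f_i\in\pi_i$, define a function $\varphi$ on $\Mt(\A)$ by
\begin{equation}\label{E:phi}
\varphi\big(q(x_0,x_1,\dots,x_k)\big)=\theta(x_0)f_1(x_1)\cdots f_k(x_k).
\end{equation}
All $k+1$ factors are genuine, so $\varphi$ is well defined and genuine. Let $V$ be the span of these functions.

\begin{Prop}\label{P:V}
The space $V$ is a nonzero subrepresentation of the space of automorphic forms on $\Mt(\A)$. Its restriction to $\Mtn(F_v)$ is a quotient of a direct sum of copies of $\rho_v$, for every $v$.
\end{Prop}

\begin{proof}
Translating $\varphi$ on either side by $q(y_0,\dots,y_k)$ translates its factors by $y_0,\dots,y_k$. The Lie algebra acts on the $f_i$ alone, because $\theta$ is locally constant. Hence $V$ is a representation, and $\varphi$ is left $M(F)$-invariant by Lemma \ref{L:q}. Since $\theta$ is bounded and right invariant under an open subgroup, $\varphi$ inherits from the $f_i$ smoothness, $K$-finiteness, finiteness under the center of the enveloping algebra, and moderate growth.

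To see that $V\neq0$, choose $f_i$ and $x_i$ with $f_i(x_i)\neq0$, and choose $x_0$ over $(\det x_1,\dots,\det x_k)$. By Lemma \ref{L:theta}, some $\theta\in\Theta$ has $\theta(x_0)\neq0$.

Finally, $D(\A)^n$ fixes every $\theta$. So the surjection $\Theta\otimes\pi_1\otimes\cdots\otimes\pi_k\to V$ is $\Mtn(\A)$-equivariant, where this group acts trivially on $\Theta$ and through \eqref{E:qn} on the other factors. This gives the last assertion.
\end{proof}

Being nonzero, $V$ has an irreducible subquotient: take an irreducible quotient of the subrepresentation generated by a nonzero vector.

\begin{Thm}\label{T:main}
Let $\pi$ be any irreducible subquotient of $V$. Then $Z(\A)$ acts on $\pi$ by a compatible character $\omega$, and
\[
\pi\cong\rtp(\pi_{1,v}\otimest\cdots\otimest\pi_{k,v})_{\omega_v}.
\]
\end{Thm}

\begin{proof}
As $\pi$ is irreducible and automorphic, it factors as $\rtp\pi_v$, and $Z(\A)$ acts by a character $\omega$ trivial on $Z(F)$. By Proposition \ref{P:V}, every constituent of $\pi_v|_{\Mtn(F_v)}$ occurs in $\rho_v$. So $\omega_v$ is compatible and $\pi_v$ satisfies \eqref{E:Mezo}. Now apply Proposition \ref{P:local}.
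\end{proof}

\subsection{\bf The choice of $\omega$}

We have constructed $\pi_\omega$ for one $\omega$. The others are reached by twisting.

\begin{Prop}\label{P:omega}
For every compatible character $\omega'$, the space $V$ has an irreducible subquotient on which $Z(\A)$ acts by $\omega'$.
\end{Prop}

\begin{proof}
Let $\pi$ and $\omega$ be as in Theorem \ref{T:main}. Then $\omega'/\omega$ is a character of $C_Z=Z(\A)/Z(F)Z^{(n)}(\A)$. The map $aI_r\mapsto a$ is a continuous injection of $C_Z$ into the compact Hausdorff group $C=\A^\times/F^\times\A^{\times n}$.

Put $d=\gcd(n,r-1+2cr)$. Condition \eqref{E:center} is equivalent to $a^d\in\A^{\times n}$. Since $\mu_d=\mu_n^{n/d}$, this says that $a$ is an $(n/d)$-th power. So $b\mapsto b^{n/d}I_r$ maps $C$ onto $C_Z$. Thus $C_Z$ is compact, and is a closed subgroup of $C$.

Extend $\omega'/\omega$ to a character $\chi$ of $C$. By \eqref{E:center}, the character $(\chi\circ\det)^{1+2c}$ of $\Mt(\A)$ restricts to $\omega'/\omega$ on $Z(\A)$. Multiplication by it preserves $V$, because multiplication by $\chi(a_1\cdots a_k)^{1+2c}$ preserves $\Theta$. The twist of $\pi$ by this character is the required subquotient.
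\end{proof}

\subsection{\bf Cuspidality and square-integrability}

As usual, square-integrability modulo center includes the condition that the central character be unitary.

\begin{Thm}\label{T:cusp}
If every $\pi_i$ is cuspidal, so is $\pi_\omega$. If every $\pi_i$ is square-integrable modulo center, so is $\pi_\omega$.
\end{Thm}

\begin{proof}
Let $N=N_1\times\cdots\times N_k$ be the unipotent radical of a proper standard parabolic subgroup of $M$. The group $N(\A)$ is divisible, so it has only one splitting into $\Mt(\A)$. This must be $u\mapsto q(1,u_1,\dots,u_k)$, where each $u_i$ is lifted by the splitting of $N_i(\A)$. For $\varphi$ as in \eqref{E:phi} we get
\[
\int_{N(F)\backslash N(\A)}\varphi\big(u\,q(x_0,\dots,x_k)\big)\,du=\theta(x_0)\prod_{i=1}^k\int_{N_i(F)\backslash N_i(\A)}f_i(u_ix_i)\,du_i.
\]
Some $N_i$ is nontrivial. So if the $\pi_i$ are cuspidal, $V$ consists of cusp forms.

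Now suppose the $\pi_i$ are square-integrable modulo center. Let $A_i\cong\R_{>0}$ be the group of positive scalars in $\GL_{r_i}$, embedded diagonally at the archimedean places, and let $A=\prod_iA_i$. The preimage of $A$ is central by \eqref{E:comm}, and $A$ is cocompact in the center of $M(\A)$ modulo rational points. So a form with unitary central character is square-integrable modulo center exactly when its absolute value lies in $L^2(AM(F)\backslash M(\A))$. The same holds for each block.

The preimage of $A$ lies in $\Mtn(\A)$, so it acts on $V$ through the unitary central characters of the $\pi_i$. By \eqref{E:phi},
\[
\int_{AM(F)\backslash M(\A)}|\varphi|^2\ \leq\ \sup|\theta|^2\,\prod_{i=1}^k\int_{A_i\GL_{r_i}(F)\backslash\GL_{r_i}(\A)}|f_i|^2\ <\ \infty.
\]
Thus $V$ carries an invariant inner product. Each vector generates an admissible unitary, hence semisimple, subrepresentation. Therefore $\pi_\omega$ is unitary and embeds in $V$, and it is square-integrable modulo center.
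\end{proof}

This completes the proof of the Main Theorem.

\subsection{\bf The decomposition of $V$}

The following supplement is not needed for the Main Theorem. It uses the fact that for almost all $v$, the $\kappa_v(M(\Ov))$-fixed vectors in an irreducible genuine spherical representation of $\Mt(F_v)$ form a line \cite[\S7]{W2}.

\begin{Thm}\label{T:sub}
We have $V=\bigoplus_\omega V_\omega$, where $\omega$ runs over the compatible characters and $V_\omega$ is a nonzero direct sum of copies of $\pi_\omega$. In particular, $\pi_\omega$ is an automorphic subrepresentation.
\end{Thm}

\begin{proof}
The group $Z(F)Z^{(n)}(\A)$ acts on $V$ by a character. So each vector transforms by a character under an open subgroup of $Z(\A)$ containing this group. That subgroup has finite index, since $C_Z$ is compact. Hence $V$ is the direct sum of its $Z(\A)$-eigenspaces $V_\omega$. By Theorem \ref{T:main} and Proposition \ref{P:omega}, $V_\omega\neq0$ exactly when $\omega$ is compatible.

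By Proposition \ref{P:V}, $V_\omega$ is semisimple under $\Mtn(F_v)$. Averaging projections over the finite quotient shows that it is semisimple under $\Mt(F_v)$. By Proposition \ref{P:local}, it is a multiple of the local component $\pi_{\omega,v}$.

For a large finite set $S$, put $K^S=\prod_{v\notin S}\kappa_v(M(\Ov))$. Schur's lemma, applied at one place of $S$ after another, gives
\[
V_\omega^{K^S}\cong\Big(\bigotimes_{v\in S}\pi_{\omega,v}\Big)\otimes E_S
\]
for a multiplicity space $E_S$. If $S\subseteq S'$, taking $K^S$-invariants in the formula for $S'$ identifies $E_{S'}$ with $E_S$, because the spherical vectors form a line. The union over $S'$ gives $V_\omega\cong\pi_\omega\otimes E_S$.
\end{proof}

\end{document}
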